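\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\gr}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{\textbf{An elementary proof of the stable Bernstein theorem in $\R^4$, and of the gradient estimate for the Green kernel under spectral Ricci bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof that complete, two-sided, stable minimal hypersurfaces in $\R^4$ are hyperplanes. It adds one integration by parts and one cutoff function to the classical inequalities of Schoen--Simon--Yau and Schoen--Yau. We also give a short proof of the sharp gradient estimate of Cabr\'e, Catino, Mari, Mastrolia and Roncoroni for the Green kernel under spectral Ricci bounds, and remove their restriction $\tau<3/4$ in dimension three. An appendix proves the stable Bernstein theorem in $\R^5$ and $\R^6$.
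\end{abstract}

\section{Introduction}

The stable Bernstein problem asks whether hyperplanes are the only complete, two-sided, stable minimal hypersurfaces of $\R^{n+1}$. The answer is negative for $n\ge7$ \cite{BDG,HS}, and the last open case, $n=6$, was recently treated by Hong, Li \& Wang \cite{HLW}. This paper is about how little is needed to prove the following statement, above all when $n=3$.

\begin{theorem}[\textbf{Stable Bernstein Theorem}, \cite{dCP,FCS,Pog,CL,CLMS,Mazet}]\label{thm:bernstein}
For $2\le n\le5$, every connected, complete, two-sided, stable minimal immersion $M^n\to\R^{n+1}$ is a hyperplane.
\end{theorem}

Here two-sided means that $M$ has a global unit normal. Writing $A$ for the second fundamental form and $\lip_c(M)$ for the compactly supported Lipschitz functions, stable means that
\begin{equation}\label{eq:stab}
\int_M|A|^2\psi^2\le\int_M|\nabla\psi|^2\qquad\forall\,\psi\in\lip_c(M).
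\end{equation}

The case $n=2$ is due to do Carmo \& Peng \cite{dCP}, Fischer-Colbrie \& Schoen \cite{FCS} and Pogorelov \cite{Pog}. Schoen, Simon \& Yau \cite{SSY} proved the theorem under a Euclidean volume growth assumption. Chodosh \& Li removed that assumption for $n=3$, first by applying the Gauss--Bonnet theorem to level sets of the Green kernel \cite{CL} and then by means of $\mu$-bubbles \cite{CL2}. The second method was extended to $n=4$ by Chodosh, Li, Minter \& Stryker \cite{CLMS} and to $n=5$ by Mazet \cite{Mazet}.

Several shorter proofs are now known for $n=3$. Catino, Mastrolia \& Roncoroni \cite{CMR} and Hong \& Wang \cite{HW} deform the metric by a power of a positive Jacobi field, and use the completeness of the new metric together with a volume comparison theorem. Lynch \cite{Lynch} applies the maximum principle to the scalar curvature of this metric. He needs a weighted Laplacian comparison, a comparison of distances by second variation, and point-picking, and obtains in addition a pointwise estimate for Jacobi fields. Cabr\'e, Catino, Mari, Mastrolia \& Roncoroni \cite{CCMMR} reduce to bounded curvature by a blow-up. They then combine the Michael--Simon inequality, the decay of the Green kernel and the Cheng--Yau estimate to bound the gradient of the kernel, and insert this bound in a Schoen--Simon--Yau inequality weighted by a Jacobi field.

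The proof given here uses none of these tools. It rests on two inequalities, valid for $n=3$:
\begin{equation}\label{eq:two}
\int|A|^4\psi^2\le C\int|A|^2|\nabla\psi|^2,\qquad
\int|A|^2|\nabla\log v|^2\varphi^2\le C\int|\nabla\log v|^2|\nabla\varphi|^2,
\end{equation}
where $v$ is any positive harmonic function near the support of $\varphi$. The first is from \cite{SSY}. The second follows from an inequality of Schoen \& Yau \cite{SY} and one integration by parts. If $\psi$ is a truncation of $\log v$, the second inequality controls the right-hand side of the first. We take $v=1+Rh$, where $h$ is the capacity potential of a fixed set in a domain containing a ball of radius $2R$. This gives $\int|A|^4\le C/\log^2R$ on the fixed set.

Testing stability with the gradient of a harmonic function goes back to \cite{SY}. Weights and cutoffs depending on that function appear in \cite{LW,MW,CL,CCMMR,HLW}, and the integration by parts we use is also one of the identities of \cite[Section 3]{HLW}. What we have not found in the literature is the second inequality in \eqref{eq:two}, with no curvature on its right-hand side, and its application to $1+Rh$.

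Our second purpose is to reprove the other main result of \cite{CCMMR}, which extends Colding's estimate \cite{Colding} to spectral Ricci bounds. For $n=3$ it was known in the range $\tau<3/4$.

\begin{theorem}\label{thm:green}
Let $(M^n,g)$, $n\ge3$, be a connected, complete, non-parabolic manifold with
\begin{equation}\label{eq:ric}
\Ric\ge-\frac{n-1}{n-2}\,\tau Vg,\qquad\tau\in[0,1),
\end{equation}
where $0\le V\in C^{0,\alpha}_{\rm loc}(M)$. Let $\gr$ be the minimal positive Green kernel of $-\Delta$ with pole $o$.
\begin{itemize}
\item[(i)] If $U\Subset M$ is a smooth open set containing $o$, and $0<u\in C^2(M\setminus U)$ satisfies $\Delta u+Vu\le0$, then
\[
|\nabla\gr|^{\frac{n-2}{n-1}}\le C\,u^\tau\gr^{1-\tau}\quad\text{in }M\setminus U,\qquad C=\max_{\partial U}\big\{|\nabla\gr|^{\frac{n-2}{n-1}}u^{-\tau}\gr^{\tau-1}\big\}.
\]
\item[(ii)] If $u$ is a positive Green kernel of $-\Delta-V$ with pole $o$, then
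\[
|\nabla\gr|^{\frac{n-2}{n-1}}\le(n-2)|\Sph^{n-1}|^{\frac1{n-1}}u^\tau\gr^{1-\tau}\quad\text{in }M\setminus\{o\}.
\]
Equality holds at some point if and only if $M$ is isometric to $\R^n$ and, in case $\tau>0$, also $V\equiv0$ and $u=\gr$.
\end{itemize}
\end{theorem}

\begin{remark}
The finite index and subcriticality hypotheses of \cite{CCMMR} serve to provide $u$, so they are not repeated, and the condition $o\in U$ is implicit there. The equality case is worded slightly differently, for two reasons. When $\tau=0$, neither \eqref{eq:ric} nor the estimate involves $V$, so equality cannot force $V\equiv0$. When $\tau>0$, the kernel $u=\gr+1$ on $\R^n$ gives strict inequality.
\end{remark}

\noindent\textbf{Structure of the paper.} Section \ref{sec:R4} proves Theorem \ref{thm:bernstein} for $n=3$ and depends on nothing after it. Section \ref{sec:spectral} proves Theorem \ref{thm:green}. The Appendix treats the other dimensions in Theorem \ref{thm:bernstein}, using identities from \cite{HLW}.

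\section{A short proof of the stable Bernstein theorem in $\R^4$}\label{sec:R4}

We write $\|\cdot\|$ for the $L^2$ norm and $B_R$ for the geodesic ball about a fixed point $o$. We set $\chi_R=\min\{1,(2-d(o,\cdot)/R)_+\}$. Thus $\chi_R=1$ on $B_R$, $\chi_R=0$ outside $B_{2R}$, and $|\nabla\chi_R|\le1/R$. By completeness, $\chi_R$ has compact support.

Two classical pointwise inequalities are taken for granted; both hold almost everywhere. The first is Simons' inequality \cite{Simons,SSY} for a minimal hypersurface of $\R^{n+1}$. The second is Bochner's formula with the refined Kato inequality \cite{SY}, for a harmonic function $v$ on any $n$-manifold:
\begin{align}
\tfrac12\Delta|A|^2&\ge\big(1+\tfrac2n\big)|\nabla|A||^2-|A|^4,\label{eq:simons}\\
\tfrac12\Delta|\nabla v|^2&\ge\big(1+\tfrac1{n-1}\big)|\nabla|\nabla v||^2+\Ric(\nabla v,\nabla v).\label{eq:bochner}
\end{align}
In this section $M$ is as in Theorem \ref{thm:bernstein}, so the Gauss equation gives $\Ric=-A^2\ge-|A|^2g$. We first recall the computation common to \cite{SSY} and \cite{SY}.

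\begin{lemma}\label{lem:classical}
Let $w\ge0$ be locally Lipschitz on an open set $\Omega\subset M$, with $w^2$ smooth and $\frac12\Delta w^2\ge(1+\kappa)|\nabla w|^2-|A|^2w^2$ a.e., for some $\kappa>0$. Then, for all $\psi\in\lip_c(\Omega)$,
\[
\|\psi\nabla w\|\le\kappa^{-1/2}\|w\nabla\psi\|,\qquad\big\||A|w\psi\big\|\le(1+\kappa^{-1/2})\|w\nabla\psi\|.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:stab} and integration by parts,
\begin{align*}
\int|A|^2w^2\psi^2\le\int|\nabla(w\psi)|^2&=\int w^2|\nabla\psi|^2+\int\big(|\nabla w|^2-\tfrac12\Delta w^2\big)\psi^2\\
&\le\int w^2|\nabla\psi|^2-\kappa\int|\nabla w|^2\psi^2+\int|A|^2w^2\psi^2.
\end{align*}
This gives the first bound. The second follows from it and from $\||A|w\psi\|\le\|\nabla(w\psi)\|$.
\end{proof}

When $n=3$, the lemma applies with $\kappa=1/2$ both to $w=|A|$ and to $w=|\nabla v|$, and $1+\kappa^{-1/2}<3$.

\begin{lemma}[\textbf{Key Lemma}]\label{lem:key}
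Let $n=3$, let $v>0$ be harmonic in an open set $\Omega\subset M$, and put $f=\log v$. Then
\[
\big\|\varphi|A|\nabla f\big\|\le90\,\big\||\nabla f|\nabla\varphi\big\|\qquad\forall\,\varphi\in\lip_c(\Omega).
\]
\end{lemma}

\begin{proof}
Set $w=|\nabla v|$, $\psi=\varphi/v$, $X=\|\varphi|\nabla f|^2\|$ and $E=\||\nabla f|\nabla\varphi\|$. Since $w\nabla\psi=|\nabla f|(\nabla\varphi-\varphi\nabla f)$, Lemma \ref{lem:classical} gives
\[
\|\psi\nabla w\|\le\sqrt2\,(X+E),\qquad\big\|\varphi|A|\nabla f\big\|=\big\||A|w\psi\big\|\le3(X+E).
\]
Testing $\Delta v=0$ with $w^2\varphi^2v^{-3}$ and using the Cauchy--Schwarz inequality,
\begin{align*}
3X^2&=2\int\frac{w\varphi^2}{v^3}\langle\nabla v,\nabla w\rangle+2\int\frac{w^2\varphi}{v^3}\langle\nabla v,\nabla\varphi\rangle\\
&\le2X\|\psi\nabla w\|+2XE\le2\sqrt2\,X(X+E)+2XE.
\end{align*}
Because $3>2\sqrt2$, we obtain $X\le(14+10\sqrt2)E\le29E$, and the lemma follows.
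\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bernstein} for $n=3$]
Being minimal in $\R^4$, $M$ is non-compact. Fix a smooth domain $U\Subset M$ and a function $\zeta\in C_c^\infty(M)$ equal to $1$ near $\overline U$, and let $K$ be the support of $\zeta$. For a smooth connected domain $\Omega$ with $K\subset\Omega\Subset M$, let $h_\Omega\in\lip_c(M)$ be equal to $1$ on $\overline U$, equal to $0$ outside $\Omega$, and harmonic in $\Omega\setminus\overline U$. Fix one such domain $\Omega_0$. For $R$ so large that $\Omega_0\subset B_R$, choose $\Omega\Supset B_{2R}$ and set
\[
h=h_\Omega,\qquad f=\log(1+Rh)\in\lip_c(M).
\]
Below, $c$ and $C$ denote positive constants independent of $R$.

Dirichlet's principle gives $\|\nabla h\|\le\|\nabla\zeta\|$, and the maximum principle gives $h\ge h_{\Omega_0}\ge c$ on $K$. As $|\nabla f|\le R|\nabla h|$ on $M$ and $|\nabla f|\le|\nabla h|/c$ on $K$,
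\begin{equation}\label{eq:energy}
R^{-1}\|\nabla f\|+\|\nabla f\|_{L^2(K)}\le C.
\end{equation}
Consequently,
\[
\big\|(\chi_R-\zeta)|A|\nabla f\big\|\le C,\qquad\big\|\zeta|A|\nabla f\big\|\le C,\qquad R^{-1}\big\||A|f\big\|\le C.
\]
The first bound follows from \eqref{eq:energy} and Lemma \ref{lem:key}, applied in $\Omega\setminus\overline U$ with $v=1+Rh$ and $\varphi=\chi_R-\zeta$. The second holds because $|A|$ is bounded on $K$, and the third follows from \eqref{eq:stab}. Now apply Lemma \ref{lem:classical} with $w=|A|$ and $\psi=\chi_Rf$. Since $\psi=\log(1+R)$ on $U$,
\[
\log(1+R)\Big(\int_U|A|^4\Big)^{1/2}\le3\big\||A|\nabla(\chi_Rf)\big\|\le3\big\|\chi_R|A|\nabla f\big\|+3R^{-1}\big\||A|f\big\|\le C.
\]
Letting $R\to\infty$ shows that $A=0$ on $U$. As $U$ is arbitrary, $M$ is totally geodesic, hence a hyperplane.
\end{proof}

\subsection*{Final remarks}
In dimension $n$, the inequality $3>2\sqrt2$ in Lemma \ref{lem:key} would become $3>2\sqrt{n-1}$. This is what confines the argument to $n\le3$. All harmonic functions in the proof live on bounded domains, so the proof does not distinguish between parabolic and non-parabolic $M$ and needs no information at infinity.

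\section{Manifolds with spectral Ricci bounds}\label{sec:spectral}

Let $M$ be connected, complete and non-compact, let $0\le V\in C(M)$, and let $U\Subset M$ be a non-empty smooth open set. If $0<u\in C^2(M\setminus U)$ satisfies $\Delta u+Vu\le0$, then multiplying by $\psi^2/u$ and integrating by parts gives
\begin{equation}\label{eq:form}
\int V\psi^2\le\int|\nabla\psi|^2\qquad\forall\,\psi\in\lip_c(M\setminus\overline U).
\end{equation}

\subsection{Minimal harmonic functions}

We call $0<h\in C^1(M\setminus U)$ a \emph{minimal harmonic function} if it is the locally uniform limit in $M\setminus\overline U$ of non-negative harmonic functions $h_j$ on $\Omega_j\setminus\overline U$ that vanish on $\partial\Omega_j$, for some smooth exhaustion $\{\Omega_j\}$ of $M$. The kernel $\gr$ is an example when $o\in U$. The gradient bound in the next lemma is well known; compare \cite{LW,CCMMR}.

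\begin{lemma}\label{lem:int}
If \eqref{eq:form} holds and $h$ is a minimal harmonic function, then
\[
\int_{M\setminus U}\big(h^{2\beta-2}|\nabla h|^2+Vh^{2\beta}\big)<\infty\qquad\forall\,\beta>\tfrac12.
\]
\end{lemma}

\begin{proof}
Fix a smooth $\zeta:M\to[0,1]$ that vanishes near $\overline U$ and equals $1$ outside a compact set. Extend $h_j$ by zero outside $\Omega_j$, and let $k=\max\{h_j,t\}$ with $t>0$. For large $j$, testing $\Delta h_j=0$ with $\zeta(k^{2\beta-1}-t^{2\beta-1})$ gives
\[
(2\beta-1)\int\zeta k^{2\beta-2}|\nabla k|^2\le\int h_j^{2\beta-1}|\nabla h_j||\nabla\zeta|\le C.
\]
Here $C$ is independent of $j$ and $t$, since $h_j\to h$ in $C^1$ on the support of $\nabla\zeta$. Then \eqref{eq:form} with $\psi=\zeta(k^\beta-t^\beta)$ bounds $\int V\psi^2$ uniformly as well. Let $t\to0$ and $j\to\infty$, and apply Fatou's lemma.
\end{proof}

\subsection{The gradient estimate}

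The next result contains Theorem \ref{thm:green}(i). Its proof compares the same subsolution and supersolution as \cite{CCMMR}, and is a Caccioppoli argument in the tradition of Yau \cite{Yau}. The new step is to truncate at the height $\eps h^\beta$. This produces a function that is both locally Lipschitz and square integrable, in every dimension and for every $\tau<1$.

\begin{theorem}\label{thm:grad}
Assume $n\ge3$ and \eqref{eq:ric}. Let $0<u\in C^2(M\setminus U)$ satisfy $\Delta u+Vu\le0$, and let $h$ be a minimal harmonic function in $M\setminus U$. Set
\[
w=|\nabla h|^{\frac{n-2}{n-1}},\qquad v=u^\tau h^{1-\tau},\qquad C_U=\max_{\partial U}\,(w/v).
\]
Then $w\le C_Uv$ in $M\setminus U$.
\end{theorem}

\begin{proof}
From \eqref{eq:bochner} and \eqref{eq:ric} for $w$, and from $\Delta v/v=\Delta\log v+|\nabla\log v|^2$ for $v$ (as in \cite{Pinchover}), we have
\begin{equation}\label{eq:subsuper}
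\Delta w+\tau Vw\ge0\ \text{ where }w>0,\qquad\Delta v+\tau Vv\le-\tau(1-\tau)\Big|\nabla\log\frac uh\Big|^2v\le0.
\end{equation}
Choose $p>1$ so close to $1$ that $\sigma=p\tau<1$ and $\beta=p\frac{n-2}{n-1}\le1$. Note that $\beta>1/2$. The function $z=(w-C_Uv)_+^p$ is continuous and vanishes on $\partial U$. On the open set $D=\{z>0\}$ it is of class $C^2$ and satisfies
\[
\Delta z\ge-\sigma Vz,\qquad z\le|\nabla h|^\beta.
\]

For $\eps>0$ let $y=(z-\eps h^\beta)_+$, extended by zero to $U$. Its support lies in $D$, so $y$ is locally Lipschitz. Where $y>0$ we have $|\nabla h|>\eps^{1/\beta}h$, and therefore
\[
y^2\le|\nabla h|^{2\beta}\le C_\eps h^{2\beta-2}|\nabla h|^2.
\]
By Lemma \ref{lem:int}, $y\in L^2(M)$.

Since $h^\beta$ is superharmonic, $\Delta(z-\eps h^\beta)\ge-\sigma Vz$ in $D$. Testing with $y\chi_R^2$ and using Young's inequality,
\begin{align*}
\int|\nabla(y\chi_R)|^2&\le\int y^2|\nabla\chi_R|^2+\sigma\int V(y+\eps h^\beta)y\chi_R^2\\
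&\le\frac{\|y\|^2}{R^2}+\frac{1+\sigma}2\int V(y\chi_R)^2+\frac{\eps^2}{2(1-\sigma)}\int_{M\setminus U}Vh^{2\beta}.
\end{align*}
Absorb the middle term by \eqref{eq:form} and let $R\to\infty$:
\[
\int|\nabla y|^2\le\frac{\eps^2}{(1-\sigma)^2}\int_{M\setminus U}Vh^{2\beta}.
\]
The last integral is finite by Lemma \ref{lem:int}. Letting $\eps\to0$, Fatou's lemma gives $\nabla z=0$ in $D$. Thus $z$ is a positive constant on each component of $D$, and such a component is both open and closed in $M$. As $M$ is connected and $D$ does not meet $U$, the set $D$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:green}(ii)]
Take $h=\gr$, and put $r=d(o,\cdot)$, $\omega=|\Sph^{n-1}|$ and $c=(n-2)\omega^{1/(n-1)}$. The standard asymptotics of fundamental solutions \cite{Miranda} read
\[
u\sim\gr\sim\frac{r^{2-n}}{(n-2)\omega},\qquad|\nabla\gr|\sim\frac{r^{1-n}}\omega\qquad\text{as }r\to0.
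\]
Hence $w/v\to c$ at $o$. Theorem \ref{thm:grad}, applied with $U$ a ball shrinking to $o$, gives $w\le cv$.

Suppose that equality holds somewhere. Near any such point $w>0$, and $cv-w\ge0$ is superharmonic by \eqref{eq:subsuper}. By the strong maximum principle, the equality set is open and closed in $M\setminus\{o\}$, so $w\equiv cv$. If $\tau>0$, then \eqref{eq:subsuper} forces $u/\gr$ to be constant, whence $u=\gr$ and $V\equiv0$. For every $\tau\in[0,1)$ we therefore have $\Ric\ge0$ and $w=c\gr$.

We conclude as in \cite{Colding}. The identity $w=c\gr$ says that $b=((n-2)\omega\gr)^{1/(2-n)}$ satisfies $|\nabla b|=1$ in $M\setminus\{o\}$. Since $b\to0$ at $o$, we have $b\le r$. By completeness and positivity of $b$, the flow line of $-\nabla b$ from $x$ reaches $o$ within time $b(x)$, so $b=r$. The flux of $-\nabla\gr$ through $\partial B_R$ is $1$, which now reads $|\partial B_R|=\omega R^{n-1}$ for all $R$. By the equality case of the Bishop--Gromov theorem, $M$ is isometric to $\R^n$. The converse is a direct computation.
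\end{proof}

\section{Appendix: the remaining dimensions}

If $M$ satisfies the hypotheses of Theorem \ref{thm:bernstein}, so does $M\times\R$: apply \eqref{eq:stab} on each slice. It is therefore enough to treat $n=5$. If $M$ is parabolic, there are $\psi_j\in\lip_c(M)$ with $\psi_j\to1$ and $\|\nabla\psi_j\|\to0$, so $A\equiv0$ by \eqref{eq:stab}. Otherwise, let $\gr$ be the minimal Green kernel with pole $o$, and set
\[
f=-\log\gr,\qquad\rho=|\nabla f|,\qquad a=|A|,\qquad Z^2=a^2+\rho^2.
\]
Note that $\Delta f=\rho^2$ in $M\setminus\{o\}$.

The relations \eqref{eq:A2}--\eqref{eq:A5} below, and the scheme of improving the exponent of $\gr$ in small steps, are five-dimensional versions of those of Hong, Li \& Wang \cite[Sections 2--3]{HLW}. For $n=6$ they are the first stage of a much longer argument. We observe that for $n=5$ they alone reach an exponent at which Lemma \ref{lem:classical} forces flatness.

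\begin{lemma}\label{lem:five}
There is a constant $C_0$ such that, for all $s\in[\frac5{13},1]$ and $\varphi\in\lip_c(M\setminus\{o\})$,
\[
\int Z^4\gr^s\varphi^2\le C_0\int Z^2\gr^s|\nabla\varphi|^2.
\]
\end{lemma}

\begin{proof}
Put $m=\frac{3-s}8$, $k=\frac{3s-1}8>0$ and $\theta=\frac{s(4+3s)}8$. Define a trace-free tensor $T$ by
\[
\nabla^2f=T+m\rho^2g-\big(m+\tfrac{1-s}2\big)\,df\otimes df.
\]
Write $[F]=\int F\gr^s\varphi^2$ and
\[
X=[\rho^4],\quad P=[a^2\rho^2],\quad S=[a^4],\quad B=[|A\nabla f|^2],\quad N=[|T|^2],\quad Y=[|\nabla a|^2].
\]
Let $D=X+S+N+Y$ and $E=\int Z^2\gr^s|\nabla\varphi|^2$, and note that $P\le D$. The symbols $\lesssim$ and $\approx$ denote inequality and equality up to an additive error of size at most $C(\sqrt{DE}+E)$, with $C$ absolute. For a smooth vector field $W$ with $|W|\le CZ(Z^2+|T|)$,
\begin{equation}\label{eq:div}
[\diver W]-s[\langle W,\nabla f\rangle]=-2\int\gr^s\varphi\langle W,\nabla\varphi\rangle\approx0.
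\end{equation}

The choices $W=\rho^2\nabla f$ and $W=a^2\nabla f$ give
\begin{equation}\label{eq:A1}
[\nabla^2f(\nabla f,\nabla f)]\approx-\tfrac{1-s}2X,\qquad[a\langle\nabla a,\nabla f\rangle]\approx-\tfrac{1-s}2P.
\end{equation}
The first relation says that $[T(\nabla f,\nabla f)]\approx0$.

For $W=\frac12\nabla\rho^2$, Bochner's formula gives $\diver W=|\nabla^2f|^2+2\nabla^2f(\nabla f,\nabla f)-|A\nabla f|^2$. Hence $[|\nabla^2f|^2]\approx B+\frac{(1-s)(2-s)}2X$. The definition of $T$ also gives $[|\nabla^2f|^2]\approx N+\big(\frac{(1-s)^2}4+4m^2\big)X$. Comparing the two,
\begin{equation}\label{eq:A2}
B\approx N+4mkX.
\end{equation}

By the Codazzi equation and minimality, $A^2-\frac12a^2g$ is divergence-free. The choice $W=(A^2-\frac12a^2g)\nabla f$ thus gives $[\langle A^2,\nabla^2f\rangle]\approx sB+\frac{1-s}2P$, that is,
\begin{equation}\label{eq:A3}
[\langle A^2,T\rangle]\approx(1+k)B-kP.
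\end{equation}

Where $\rho>0$ we have $\nabla(\rho\gr^{s/2})=\gr^{s/2}(Te-\frac12\rho^2e)$, with $e=\nabla f/\rho$. This gradient vanishes a.e.\ where $\rho=0$. Its squared norm is therefore at most $\gr^s\big(|T|^2-T(\nabla f,\nabla f)+\frac14\rho^4\big)$ a.e., and \eqref{eq:stab} with $\psi=\rho\gr^{s/2}\varphi$ yields
\begin{equation}\label{eq:A4}
P\lesssim N+\tfrac14X.
\end{equation}

Lemma \ref{lem:classical} for $a$, with $\kappa=2/5$ and $\psi=\gr^{s/2}\varphi$, gives $Y\lesssim\frac58s^2P$. By \eqref{eq:stab} with $\psi=a\gr^{s/2}\varphi$ and by \eqref{eq:A1},
\begin{equation}\label{eq:A5}
S\lesssim Y+\tfrac{s(1-s)}2P+\tfrac{s^2}4P\lesssim\theta P.
\end{equation}

We now combine these relations. Since $4m(1+k)=\frac54+\frac{(1-s)(1+3s)}{16}\ge\frac54$, \eqref{eq:A2}--\eqref{eq:A4} imply $N+kX\lesssim[\langle A^2,T\rangle]$. On the other hand,
\[
\langle A^2,T\rangle\le a^2|T|\le\big(1-\tfrac\theta2\big)|T|^2+\frac{a^4}{4-2\theta},
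\]
and $S\lesssim\theta(N+\frac14X)$ by \eqref{eq:A4} and \eqref{eq:A5}. Rearranging and multiplying by $8(2-\theta)$,
\[
4\theta(1-\theta)\,N+(6s-2-3s\theta)\,X\lesssim0.
\]
Both coefficients have a positive lower bound on $[\frac5{13},1]$. Indeed, $\theta$ increases from $\frac{335}{1352}<\frac14$ to $\frac78$. The second coefficient is concave in $s$, exceeds $\frac1{52}$ at $s=\frac5{13}$, and equals $\frac{11}8$ at $s=1$. Hence $N+X\lesssim0$, and then also $P,Y,S\lesssim0$. This means $D\le C(\sqrt{DE}+E)$, so $D\le CE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bernstein} for $n=5$]
Fix a small ball $U$ about $o$, and a smooth $\zeta:M\to[0,1]$ that vanishes near $o$ and equals $1$ outside $U$. Call $s>0$ \emph{admissible} if there are $\varphi_j\in\lip_c(M)$ with
\[
0\le\varphi_j\le1,\qquad\varphi_j=1\text{ on }U,\qquad\varphi_j\to1\text{ pointwise},\qquad\int Z^2\gr^s|\nabla\varphi_j|^2\to0.
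\]
By Lemma \ref{lem:int} with $V=a^2$, the function $Z^2\gr^s$ is integrable on $M\setminus U$ for every $s>1$. All these exponents are thus admissible, with $\varphi_j=\chi_j$ for large $j$. Since $\gr$ is bounded on $M\setminus U$, any exponent larger than an admissible one is admissible.

Fix $\delta>0$ with $4C_0\delta^2\le1$. We claim that $s\in[\frac5{13},1]$ is admissible whenever $s+2\delta$ is. Let $\varphi_j$ be a sequence for $s+2\delta$, and let $\eta=\min\{1,\gr/\eps\}^\delta$, so that $|\nabla\eta|\le\delta\rho\eta$. Apply Lemma \ref{lem:five} to $\varphi=\zeta\eta\varphi_j$ and absorb the term containing $\nabla\eta$:
\[
\int Z^4\gr^s(\zeta\eta\varphi_j)^2\le4C_0\int Z^2\gr^s|\nabla\zeta|^2+4C_0\,\eps^{-2\delta}\int Z^2\gr^{s+2\delta}|\nabla\varphi_j|^2.
\]
Letting $j\to\infty$ and then $\eps\to0$ gives $\int_{M\setminus U}Z^4\gr^s<\infty$. For large $L$, the function $\eta_L=\min\{1,(2-f/L)_+\}$ equals $1$ on $U$, and
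\[
\int Z^2\gr^s|\nabla\eta_L|^2\le L^{-2}\int_{M\setminus U}Z^4\gr^s\longrightarrow0\qquad\text{as }L\to\infty.
\]
On the support of $\eta_L$ we have $\gr\ge e^{-2L}$. There $Z^2\gr^s\le C_LZ^2\gr^2$, which is integrable outside $U$. Hence the functions $\eta_L\chi_R$, with $R=R(L)$ large enough, show that $s$ is admissible. This proves the claim, and after finitely many steps $s=\frac5{13}$ is admissible.

Take $s=\frac5{13}$ and $\varphi\in\lip_c(M\setminus\{o\})$. Let $P,Y,S$ be as above, and put $E_0=\int a^2\gr^s|\nabla\varphi|^2$. The equality in \eqref{eq:div} with $W=a^2\nabla f$, and Lemma \ref{lem:classical}, give respectively
\[
(1-s)\sqrt P\le2\sqrt Y+2\sqrt{E_0},\qquad\sqrt Y\le\sqrt{5/2}\,\Big(\frac s2\sqrt P+\sqrt{E_0}\Big).
\]
We have $1-s>s\sqrt{5/2}$, because $128>125$. Therefore $P+Y\le CE_0$, and \eqref{eq:stab} with $\psi=a\gr^{s/2}\varphi$ yields
\[
\int a^4\gr^s\varphi^2\le C\int a^2\gr^s|\nabla\varphi|^2.
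\]
Choose $\varphi=(1-\chi_r)\varphi_j$, where $\varphi_j$ is a sequence for $s$. Since $\gr\le C\,d(o,\cdot)^{-3}$ near $o$, the inner cutoff contributes $O(r^{3-3s})$ to the right-hand side. Letting $r\to0$ and $j\to\infty$, we conclude that $A\equiv0$.
\end{proof}

\end{document}
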